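# Which non-Abelian gauge fields help two fermions to bind?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two fermions with a contact attraction in three dimensions, in a static non-Abelian gauge field of arbitrary spatial form and bounded field strength $B$. For spin-½ fermions we prove that no SU(2) field lowers the binding energy below its free-vacuum value. The pair is bound at resonance if and only if the one-particle ground-state energy $E_0$ is positive. The critical scattering length then obeys $-1/a_{sc}\ge(16\sqrt2/27)\,E_0^{3/2}/B$, and this order is optimal. In particular, every periodic SU(2) field that is not a pure gauge moves the threshold to the BCS side. We also determine how far this extends to other simple gauge groups. An irreducible representation never hinders binding if and only if it is quaternionic. For SU($N$) with $N\ge3$, even a uniform field can move the threshold to the BEC side.

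## I. Introduction

Laser coupling of internal states allows cold atoms to move in synthetic non-Abelian gauge fields [1], while Feshbach resonances control their attraction. Any theory of the resulting superfluids starts from the problem of two fermions.

Vyasanakere and Shenoy [2] studied this problem for the uniform SU(2) fields $A_i=\lambda_i\tau_i$. They showed that oblate and spherical fields bind a pair at every scattering length. For generic $\lambda_i$ they found numerically that the critical scattering length is negative. They also suggested that their conclusions carry over to larger groups such as SU($N$).

Later work treated moving pairs, effective masses and pair sizes in uniform fields [3–6]. Particular Raman schemes have been solved as well [7,8], and some of them hinder binding [8]. Shifts of the threshold are also known for scalar optical lattices [9] and for a constant magnetic field [10]. Each of these calculations uses the one-particle spectrum of a specific field. We know of no result that covers arbitrary gauge fields.

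Here we obtain such a result, with no assumption of symmetry or periodicity, and we settle the question of larger groups. Section II states the problem and the two theorems, and Sec. III contains the proofs. Readers interested mainly in the physics can pass from Sec. II to Secs. IV and V.

## II. Statement of the Problem and Summary of Results

We set the fermion mass and $\hbar$ to one. The internal states span $\mathbb C^N$, $N\ge2$, which carries an irreducible unitary representation of a compact connected simple Lie group. A gauge field consists of three smooth Hermitian matrices $A_i(\mathbf x)$, each a real combination of the generators. Put

$$
D_i=\partial_i-iA_i,\qquad H=-\tfrac12\sum_iD_i^2,\qquad E_0=\inf\operatorname{spec}H,\qquad F_{ij}=i[D_i,D_j].\tag{1}
$$

The field strength $B$ is the smallest number such that $\sum_i(\sum_jn_jF_{ji})^2\le B^2$ at every point and for every unit vector $\mathbf n$. We assume only that $B<\infty$. Both $E_0$ and $B$ are gauge invariant.

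The fermions sit at $\mathbf x=\mathbf R+\mathbf r/2$ and $\mathbf y=\mathbf R-\mathbf r/2$. They have a contact interaction with scattering length $a_s$, the same in every antisymmetric channel. For spin ½ the only such channel is the singlet.

We define the interaction by the weighted form of Ref. [11], with covariant derivatives. Write the wave function as $\Psi=g/(\sqrt{4\pi}\,r)$, let $g_0(\mathbf R)$ be the value of $g$ at $r=0$, and put

$$
d\mu=\frac{d^3R\,d^3r}{4\pi r^2},\qquad \|g\|^2=\int|g|^2d\mu,\qquad \mathcal E[g]=\int\mathcal K[g]\,d\mu,
$$

$$
\mathcal K[g]=\tfrac12|D_{\mathbf x}g|^2+\tfrac12|D_{\mathbf y}g|^2=|D_{\mathbf r}g|^2+\tfrac14|D_{\mathbf R}g|^2 .
$$

The lowest energy of the pair is

$$
E_2=\inf_g\frac{\mathcal E[g]-a_s^{-1}\int|g_0|^2d^3R}{\|g\|^2}.\tag{2}
$$

The infimum runs over locally Lipschitz $g$ with finite integrals that are antisymmetric under exchange of the particles.

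A stationary point of (2) solves the noninteracting Schrödinger equation for $r>0$. At $r=0$, the angular mean of $\hat Dg$ equals $-g_0/a_s$, where $\hat D=\hat{\mathbf r}\cdot D_{\mathbf r}$. This is the Bethe–Peierls condition in a form that allows the anisotropic term produced by spin-orbit coupling [12]. For uniform fields it gives the model of Ref. [2], as shown in Sec. III B.

The binding energy and the critical scattering length are defined by

$$
E_b=2E_0-E_2,\qquad 1/a_{sc}=\inf\{1/a_s:\ E_b>0\}.
$$

In free vacuum $E_b=(1/a_s)_+^2$, where $t_+=\max(t,0)$, and $1/a_{sc}=0$.

A representation is *quaternionic* if it commutes with an antiunitary operator $T$ with $T^2=-1$. It is *real* if instead $T^2=+1$, and *complex* if there is no such operator. Half-integer spins of SU(2) are quaternionic and integer spins are real. The fundamental representation of SU($N$) is complex for $N\ge3$.

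**Theorem 1.** *Let the representation be quaternionic. Put*

$$
(\alpha,\beta,C)=\left(\tfrac23,\tfrac1{16},\tfrac{16\sqrt2}{27}\right)\ \text{for spin }\tfrac12,\qquad 
(\alpha,\beta,C)=\left(\tfrac14,\tfrac3{16},\tfrac19\right)\ \text{otherwise}.
$$

*For every gauge field and all $0<\kappa\le\kappa'$,*

$$
\frac1{a_s}\ge\kappa-\frac{\alpha E_0}{\kappa'}+\frac{\beta B^2}{\kappa'^3}\quad\Longrightarrow\quad E_b\ge\kappa^2 .\tag{3}
$$

*At every scattering length,*

$$
(1/a_s)_+^2\le E_b\le(1/a_s)_+^2+2E_0 .\tag{4}
$$

*If $E_0>0$, then*

$$
-\frac1{a_{sc}}\ge C\,\frac{E_0^{3/2}}{B},\qquad E_b\big|_{1/a_s=0}\ge C^2\,\frac{E_0^3}{B^2}.\tag{5}
$$

*Hence the pair is bound at resonance if and only if $E_0>0$.*

For spin ½, a periodic field has $E_0>0$ unless it is a pure gauge. Indeed, if $E_0=0$, the lowest Bloch wave satisfies $D\psi=0$. It then vanishes nowhere and obeys $F_{ij}\psi=0$. A traceless Hermitian $2\times2$ matrix with a null vector is zero, so $F=0$. Thus every other periodic SU(2) field binds a pair at some negative $a_s$.

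The order of the first bound in (5) is optimal. We show in Sec. III B that for spin ½ the constant $C\approx0.84$ cannot be replaced by a number larger than $\sqrt2\,\pi\approx4.44$.

**Theorem 2.** *If the representation is real or complex, there is a smooth periodic gauge field with $E_0>0$ and $1/a_{sc}>0$. For the fundamental representation of SU($N$), $N\ge3$, the field can be chosen uniform, with no proper nonzero subspace invariant under all the $A_i$.*

Together, the theorems show that $E_b\ge(1/a_s)_+^2$ holds for all fields and scattering lengths exactly when the representation is quaternionic. The extension to SU($N$) suggested in Ref. [2] therefore fails as a general rule for every $N\ge3$.

## III. Two-Body Problem in an Arbitrary Gauge Field

The measure $d\mu$ equals $d^3R\,dr$ times the normalized solid angle. We can therefore work along rays $0<r<\infty$, where

$$
\int_0^\infty(|u'|^2+\kappa^2|u|^2)\,dr\ge\kappa|u(0)|^2,\qquad
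\int_0^\infty|u'|^2dr\ge\int_0^\infty\frac{|u|^2}{4r^2}\,dr\ \ \text{if }u(0)=0 .\tag{6}
$$

We also use the diamagnetic inequality $|\partial_r|g||\le|\hat Dg|$ and two identities.

First, if $w_0=0$, an integration by parts along rays gives

$$
\mathcal E[w]=\langle\Psi_w,(H\otimes1+1\otimes H)\Psi_w\rangle,\qquad \Psi_w=w/(\sqrt{4\pi}\,r).\tag{7}
$$

Second, real functions of $r$ with $\theta^2+\tilde\theta^2=1$ obey the IMS localization formula [13]

$$
\mathcal E[\theta g]+\mathcal E[\tilde\theta g]=\mathcal E[g]+\int(\theta'^2+\tilde\theta'^2)|g|^2d\mu .\tag{8}
$$

### A. Quaternionic representations

We pair time-reversed states, following Anderson [14]. We multiply their product by the free relative wave function, a device familiar from proofs of binding conditions [15]. The gain in (5) comes from a correction at short distances, which Step 3 shows can be transferred to the threshold without loss.

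**Step 1. A Kramers pair.** The operator $H$ need not have a ground state, so we add a shallow well. Fix $\epsilon>0$ and take a compactly supported state with energy below $E_0+\epsilon$. Choose a smooth compactly supported $V$ with $-\epsilon\le V\le0$, equal to $-\epsilon$ on the support of that state.

Such a potential leaves the essential spectrum unchanged. Hence $H+V$ has a lowest eigenvalue $E\in[E_0-\epsilon,E_0)$. Its eigenfunction $\psi$ is smooth. It is also bounded, since the heat kernel of $H$ is dominated by the free one [16].

Since $T$ commutes with $D_i$, the state $T\psi$ has the same energy. Since $T^2=-1$, it is orthogonal to $\psi$ at every point. Put $\rho=|\psi|^2$ and

$$
\Phi(\mathbf x,\mathbf y)=\frac{\psi(\mathbf x)\otimes T\psi(\mathbf y)-T\psi(\mathbf x)\otimes\psi(\mathbf y)}{\sqrt2},\qquad \xi(\mathbf R)=\Phi(\mathbf R,\mathbf R),\qquad W=\int\rho^2 .
$$

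Then $|\Phi|^2=\rho(\mathbf x)\rho(\mathbf y)$ and $|\xi|=\rho$.

We need a bound on $D\xi$. Testing the eigenvalue equation against $\rho\psi$ gives

$$
\int\left(\rho|D\psi|^2+\tfrac12|\nabla\rho|^2\right)=2\int(E-V)\rho^2\le2(E_0+\epsilon)W .
$$

Write $D_i\psi=c_i\psi+c_i'T\psi+\eta_i$, with $\eta_i$ orthogonal to $\psi$ and $T\psi$. Then $\partial_i\rho=2\rho\operatorname{Re}c_i$. The coefficients $c_i'$ cancel in $D_i\xi$, and

$$
|D\xi|^2=|\nabla\rho|^2+2\rho|\eta|^2,\qquad \rho|D\psi|^2\ge\tfrac14|\nabla\rho|^2+\rho|\eta|^2 .
$$

For spin ½ we have $\eta=0$. Consequently

$$
\int|D\xi|^2\le(E_0+\epsilon)W\times\begin{cases}8/3&\text{for spin }\tfrac12,\\ 4&\text{in general.}\end{cases}\tag{9}
$$

**Step 2. An exact energy formula.** Let $\mathcal V=V(\mathbf x)+V(\mathbf y)-2E$ and

$$
\mathcal Q_\kappa[g]=\mathcal E[g]+\int(\mathcal V+\kappa^2)|g|^2d\mu .
$$

By (7), $\mathcal Q_\kappa[w]\ge0$ whenever $w_0=0$. Let $\omega(r)$ be the angular mean of

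$$
W-\int|\Phi|^2d^3R=\tfrac12\int|\rho(\mathbf x+\mathbf r)-\rho(\mathbf x)|^2d^3x .
$$

Then $\omega\ge0$, and for small $r$ we have $\omega=O(r^2)$ and $\omega'=O(r)$. We claim that, whenever $w_0=0$,

$$
\mathcal Q_\kappa[e^{-\kappa r}\Phi+w]=\kappa W-\int_0^\infty\frac{v_\kappa\,\omega}{r^2}\,dr+4\operatorname{Re}\int\frac{u_\kappa}{r}\langle\hat D\Phi,w\rangle\,d\mu+\mathcal Q_\kappa[w],\tag{10}
$$

where

$$
u_\kappa=(1+\kappa r)e^{-\kappa r},\qquad v_\kappa=(1+2\kappa r+2\kappa^2r^2)e^{-2\kappa r}.
$$

To prove this, put $\varphi=e^{-\kappa r}$ and test the two-particle eigenvalue equation for $\Phi$ against $\varphi^2\Phi/(4\pi r^2)$. This gives

$$
\int\varphi^2\left(\mathcal K[\Phi]+\mathcal V|\Phi|^2\right)d\mu=\int_0^\infty\left(\varphi\varphi'-\frac{\varphi^2}r\right)\omega'\,dr .
$$

The other terms of $\mathcal Q_\kappa[\varphi\Phi]$ are $\int_0^\infty[2\kappa^2\varphi^2(W-\omega)-\varphi\varphi'\omega']\,dr$. Adding the two and integrating $\varphi^2\omega'/r$ by parts gives the first two terms of (10).

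Next test against $\varphi w/(4\pi r^2)$. With $\mathcal K(\cdot,\cdot)$ denoting the sesquilinear form, this gives

$$
\int\varphi\left(\mathcal K(\Phi,w)+\mathcal V\langle\Phi,w\rangle\right)d\mu=\int\left(\frac{2\varphi}r-\varphi'\right)\langle\hat D\Phi,w\rangle\,d\mu .
$$

Because $\varphi''=\kappa^2\varphi$ and $w_0=0$, the other mixed terms are

$$
\int\left(\varphi'\langle\Phi,\hat Dw\rangle+\kappa^2\varphi\langle\Phi,w\rangle\right)d\mu=-\int\varphi'\langle\hat D\Phi,w\rangle\,d\mu .
$$

Twice the real part of the sum is the third term of (10).

Both test functions should first be cut off near $r=0$. The errors vanish as the cutoff is removed, in the first case because $\omega'=O(r)$, and in the second because $\|w/r\|<\infty$ by (6).

**Step 3. Monotonicity in $\kappa$.** Let $\kappa\le\kappa'$, $\theta=u_\kappa^{-1}u_{\kappa'}$ and $w_0=0$. We show that

$$
\mathcal Q_\kappa[e^{-\kappa r}\Phi+\theta w]-\kappa W\le\mathcal Q_{\kappa'}[e^{-\kappa'r}\Phi+w]-\kappa'W .\tag{11}
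$$

Expand both sides with (10). The mixed terms are equal by the choice of $\theta$. The terms containing $\omega$ are correctly ordered, since $\omega\ge0$ and $v_\kappa$ decreases with $\kappa$. It remains to prove $\mathcal Q_\kappa[\theta w]\le\mathcal Q_{\kappa'}[w]$ for $\kappa<\kappa'$.

Differentiation gives $-\theta'/\theta=r\,b(r)$, where

$$
b(r)=\int_\kappa^{\kappa'}s\left[\frac1{1+sr}+\frac1{(1+sr)^2}\right]ds .
$$

The function $b$ is positive and decreasing, and $b(0)=\kappa'^2-\kappa^2$. Therefore $0<\theta\le1$ and

$$
\theta^{-2}-1\ge-2\ln\theta=2\int_0^rt\,b(t)\,dt\ge r^2b(r).
$$

With $\tilde\theta=\sqrt{1-\theta^2}$ we obtain

$$
\theta'^2+\tilde\theta'^2=\frac{r^2b(r)^2}{\theta^{-2}-1}\le b(r)\le\kappa'^2-\kappa^2 .
$$

Equation (8) now gives $\mathcal Q_\kappa[\theta w]+\mathcal Q_\kappa[\tilde\theta w]\le\mathcal Q_{\kappa'}[w]$. The second term on the left is nonnegative, which proves (11).

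**Step 4. A tightly bound pair.** Let $U(\mathbf x,\mathbf R)$ be parallel transport along the straight segment from $\mathbf R$ to $\mathbf x$. Define

$$
\Gamma(\mathbf x,\mathbf y)=[U(\mathbf x,\mathbf R)\otimes U(\mathbf y,\mathbf R)]\,\xi(\mathbf R).
$$

This function is antisymmetric, equals $\xi$ at $r=0$, and has modulus $\rho(\mathbf R)$.

When a path is displaced, its transporter changes by the transported field strength integrated over the swept strip. If $\mathbf x$ moves with unit speed, the two half segments, each of length $r/2$, move with mean speeds $3/4$ and $1/4$. Hence

$$
D_{x_i}\Gamma=(U\otimes U)\left[\tfrac12D_i\xi+i\Omega_i\xi\right],\qquad \Omega_i=\Omega_i^\dagger,\qquad \Big(\sum_i|\Omega_i\xi|^2\Big)^{1/2}\le\tfrac12Br\rho .
$$

The same estimate holds for $\mathbf y$. For spin ½, $D_i\xi$ is a real multiple of $\xi$, so the cross term in $|D_{x_i}\Gamma|^2$ vanishes. In general we use $(p+q)^2\le\frac32p^2+3q^2$. Thus

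$$
\mathcal K[\Gamma]\le\begin{cases}\tfrac14|D\xi|^2+\tfrac14B^2r^2\rho^2&\text{for spin }\tfrac12,\\[2pt] \tfrac38|D\xi|^2+\tfrac34B^2r^2\rho^2&\text{in general.}\end{cases}
$$

Since $|\Gamma|$ is independent of $r$ and $V\le0$,

$$
\mathcal Q_{\kappa'}[e^{-\kappa'r}\Gamma]\le\kappa'W+\int e^{-2\kappa'r}\left(\mathcal K[\Gamma]-2E\rho(\mathbf R)^2\right)d\mu .
$$

The two radial integrals are $1/(2\kappa')$ and $1/(4\kappa'^3)$. Using (9), we find

$$
\mathcal Q_{\kappa'}[e^{-\kappa'r}\Gamma]\le W\left[\kappa'-\frac{\alpha E_0}{\kappa'}+\frac{\beta B^2}{\kappa'^3}+\frac{2\epsilon}{\kappa'}\right].\tag{12}
$$

**Step 5. Conclusion.** Take $w=e^{-\kappa'r}(\Gamma-\Phi)$ and $g=e^{-\kappa r}\Phi+\theta w$, so that $g_0=\xi$.

Suppose the hypothesis of (3) holds strictly. For small $\epsilon$, Eqs. (11) and (12) give $\mathcal Q_\kappa[g]\le W/a_s$. Hence

$$
\mathcal E[g]-\frac W{a_s}\le-\int(\mathcal V+\kappa^2)|g|^2d\mu\le(2E_0+2\epsilon-\kappa^2)\|g\|^2 .
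$$

Letting $\epsilon\to0$ gives $E_b\ge\kappa^2$.

The first inequality in (6) and the diamagnetic inequality give $E_2\ge-(1/a_s)_+^2$. This is the upper bound in (4). It also shows that $E_2$, a concave function of $1/a_s$, is finite and hence continuous. So (3) holds in the case of equality too.

For $a_s>0$, the lower bound in (4) follows from (3) as $\kappa'\to\infty$. For $1/a_s\le0$, it follows from the trial state $g=r\Phi$ and Eq. (7).

To obtain (5), first note that $E_0\le3B/4$. In the radial gauge $\sum_iA_i^2\le B^2|\mathbf x|^2/4$, and a real Gaussian times a constant spinor gives this bound.

Now choose $\kappa'^2=3\beta B^2/(\alpha E_0)$. Then

$$
\delta:=\frac{\alpha E_0}{\kappa'}-\frac{\beta B^2}{\kappa'^3}=C\,\frac{E_0^{3/2}}B,
$$

and $E_0\le3B/4$ implies $\delta<\kappa'$ for both sets of constants. The choices $\kappa\to0$ and $\kappa=\delta$ in (3) give the two inequalities in (5). This proves Theorem 1. ∎

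### B. Uniform SU(2) fields

Uniform fields provide a test of (5). Let $A_i=\lambda_i\tau_i$ with $0\le\lambda_1\le\lambda_2\le\lambda_3$. Then

$$
E_0=\tfrac12(\lambda_1^2+\lambda_2^2),\qquad B=2\lambda_3\sqrt{\lambda_1^2+\lambda_2^2}.
$$

The total momentum $\mathbf q$ is conserved. At an energy $E<2E_0$, the solution for $r>0$ is the two-particle Green's function applied to the singlet. The boundary condition of Sec. II becomes

$$
\frac1{4\pi a_s}=\int_0^\infty dt\left[(4\pi t)^{-3/2}-e^{Et}\int d^3x\,e^{-i\mathbf q\cdot\mathbf x}\det K_t(\mathbf x)\right],
$$

where $K_t$ is the kernel of $e^{-tH}$. Since $K_t(\mathbf x)$ commutes with $T$, it is a real multiple of an SU(2) matrix. Thus $\det K_t\ge0$, and the lowest pair has $\mathbf q=0$.

At $\mathbf q=0$ the condition is the secular equation of Ref. [2]:

$$
\frac1{4\pi a_s}=\frac12\sum_\pm\int\frac{d^3k}{(2\pi)^3}\left[\frac1{k^2}-\frac1{k^2\mp2k\lambda_{\mathbf n}+\lambda_3^2+E_b}\right],\qquad \lambda_{\mathbf n}^2=\sum_i\lambda_i^2n_i^2,\quad \mathbf n=\frac{\mathbf k}{k}.
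$$

The two helicities combine into one integral over $-\infty<k<\infty$. It gives

$$
\frac1{a_s}=\left\langle2s-\frac{\lambda_3^2+E_b}s\right\rangle_{\mathbf n},\qquad s^2=\lambda_3^2+E_b-\lambda_{\mathbf n}^2 .
$$

At $E_b=0$, $s$ is the sine of the polar angle times a function of the azimuth. The spherical means of this sine and of its inverse are $\pi/4$ and $\pi/2$. For $\lambda_2<\lambda_3$ we therefore get

$$
\frac1{a_{sc}}=\ell\,\mathbf E(m)-\frac{\lambda_3^2}{\ell}\,\mathbf K(m),\qquad \ell^2=\lambda_3^2-\lambda_1^2,\qquad m=\frac{\lambda_2^2-\lambda_1^2}{\ell^2},
$$

where $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals with parameter $m$. This is the function evaluated numerically in Ref. [2]. It diverges as $\lambda_2\to\lambda_3$, in agreement with the result there for oblate fields.

For prolate fields, with $\lambda_1=\lambda_2$, it reduces to

$$
-\frac1{a_{sc}}=\frac{\pi\lambda_1^2}{2\sqrt{\lambda_3^2-\lambda_1^2}}=\frac{\sqrt2\,\pi}{\sqrt{1-\lambda_1^2/\lambda_3^2}}\;\frac{E_0^{3/2}}B .
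$$

The limit $\lambda_1/\lambda_3\to0$ proves the optimality stated in Sec. II.

### C. Real and complex representations

We use rapidly oscillating fields, whose mean square acts as a Zeeman term.

**Proposition.** *Let $M(t)$ be a smooth $2\pi$-periodic Hermitian matrix with zero mean, and let $S$ be the mean of $M^2/2$. Suppose that the lowest eigenvalue $s_0$ of $S$ is simple, with unit eigenvector $e$ and gap $\Delta$ to the next eigenvalue. For the field $A=(M(kx_3),0,0)$, as $k\to\infty$,*

$$
E_0\to s_0,\qquad \liminf 1/a_{sc}\ge\sqrt\Delta .
$$

**Step 1. Averaging for one particle.** Let $Z(x_3)$ be bounded, with zero mean and period $2\pi/k$. Then $Z=\partial_3\Lambda$ with $\Lambda=O(1/k)$, and

$$
\int\langle u,Zv\rangle=-\int\left(\langle\partial_3u,\Lambda v\rangle+\langle u,\Lambda\partial_3v\rangle\right),\qquad
\int\langle\partial_1u,Zv\rangle=\int\left(\langle\partial_3u,\Lambda\partial_1v\rangle-\langle\partial_1u,\Lambda\partial_3v\rangle\right).\tag{13}
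$$

Applying these to $Z=M^2/2-S$ and $Z=M$ gives

$$
\langle\psi,H\psi\rangle=\int\left(\tfrac12|\nabla\psi|^2+\langle\psi,S\psi\rangle\right)+O(1/k)\int\left(|\nabla\psi|^2+|\psi|^2\right).\tag{14}
$$

The same formula holds for cell averages of Bloch waves.

Let $\psi_0$ be a lowest Bloch wave, with unit mean density. The constant trial wave $e$ gives $E_0\le s_0$. Equation (14) then shows that $E_0=s_0+O(1/k)$. It also shows that $\nabla\psi_0$, and the component of $\psi_0$ orthogonal to $e$, have mean squares of order $1/k$.

The period is $2\pi/k$, so $\psi_0$ is bounded. The eigenvalue equation then bounds $\partial_3^2\psi_0$, and the mean-square estimates become uniform ones:

$$
\psi_0=\chi e+o(1),\qquad \chi=\langle e,\psi_0\rangle,\qquad |\chi|=1+o(1),\qquad \nabla\psi_0=o(1).
$$

**Step 2. A Hardy inequality at threshold.** Write any state as $\psi=f\psi_0+\zeta$, with $f$ scalar and $\zeta\perp e$ at every point. Let $h$ be the quadratic form of $H-E_0$. The eigenvalue equation for $\psi_0$ gives

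$$
h[f\psi_0]=\int\left(\tfrac12|\psi_0|^2|\nabla f|^2+\mathbf j\cdot\operatorname{Im}(\bar f\nabla f)\right),\qquad \mathbf j=\operatorname{Im}\langle\psi_0,D\psi_0\rangle,
$$

$$
h(f\psi_0,\zeta)=\tfrac12\int\nabla\bar f\cdot\left(\langle\psi_0,\nabla\zeta\rangle-\langle\nabla\psi_0,\zeta\rangle-2i\langle\psi_0,A\zeta\rangle\right).
$$

The current $\mathbf j$ depends only on $x_3$ and has no divergence. Its mean vanishes because $\psi_0$ lies at a band minimum. Hence $j_2=j_3=0$, and the second identity in (13) bounds the current term by $O(1/k)\int|\nabla f|^2$.

In the mixed term, replace $\psi_0$ by $\chi e$ in the first and third inner products. The first then vanishes, and the third is small by (13) with $u=fe$ and $v=\bar\chi\zeta$. So the mixed term is at most $o(1)\int(|\nabla f|^2+|\nabla\zeta|^2+|\zeta|^2)$ in modulus.

Finally, (14) gives

$$
h[\zeta]\ge\left(\tfrac12-o(1)\right)\int|\nabla\zeta|^2+(\Delta-o(1))\int|\zeta|^2 .
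$$

For large $k$ it follows that $h[\psi]\ge\frac14\int|\nabla f|^2+\frac\Delta2\int|\zeta|^2$. Since $|\psi|^2\le4|f|^2+2|\zeta|^2$, the three-dimensional Hardy inequality yields, for every $\mathbf y$,

$$
h[\psi]\ge c\int\frac{|\psi(\mathbf x)|^2}{1+|\mathbf x-\mathbf y|^2}\,d^3x,\qquad c=\min\left(\tfrac1{64},\tfrac\Delta4\right).
$$

Put $\mathcal Q[g]=\mathcal E[g]-2E_0\|g\|^2$. By (7),

$$
\mathcal Q[w]\ge c\int\frac{|w|^2}{1+r^2}\,d\mu\qquad\text{if }w_0=0 .\tag{15}
$$

**Step 3. Averaging for two particles.** Let $\mathcal E_{\rm free}$ denote $\mathcal E$ at $A=0$, and put $\|g\|_1^2=\mathcal E_{\rm free}[g]+\|g\|^2$. For $g$ supported at bounded $r$, we claim that

$$
\mathcal E[g]=\mathcal E_{\rm free}[g]+\int\langle g,(S\otimes1+1\otimes S)g\rangle\,d\mu+O(k^{-1/2})\|g\|_1^2 .\tag{16}
$$

In the oscillating terms, split the weight $\sigma=1/(4\pi r^2)$ into $\sigma_k=1/[4\pi(r^2+k^{-2})]$ and a remainder. These satisfy

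$$
\sigma-\sigma_k=\frac\sigma{1+k^2r^2},\qquad |\nabla\sigma_k|\le\frac{2k\sigma}{\sqrt{1+k^2r^2}} .
$$

Apply (13) to each particle, with $u=g$ and $v=\sigma_kg$, and estimate the remainder directly. By the Cauchy–Schwarz inequality, the total error is at most a constant times

$$
\frac{\|g\|_1^2}k+\|g\|_1\left(\int\frac{|g|^2\,d\mu}{1+k^2r^2}\right)^{1/2}.
$$

On each ray, $\sup|g|^2\le\int(|\partial_rg|^2+|g|^2)\,dr$. The last integral is therefore at most $(\pi/2k)\|g\|_1^2$, which proves (16).

**Step 4. Absence of a bound state.** Fix $0<\nu<\min(c,\Delta)$, and define $L>1$ by $\pi^2/(2\ln^2L)=\nu$. Let $\vartheta(r)$ be $0$ for $r\le1$, $(\pi/2)\ln r/\ln L$ for $1\le r\le L$, and $\pi/2$ beyond. Then $\vartheta'^2\le\nu/(1+r^2)$.

Use (8) with $\theta=\cos\vartheta$ and $\tilde\theta=\sin\vartheta$, and apply (15) to $\tilde\theta g$. This gives

$$
\mathcal Q[g]\ge\mathcal Q[\theta g]-\nu\int\frac{|\theta g|^2}{1+r^2}\,d\mu .
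$$

Split $\theta g=g_\parallel+g_\perp$, where $g_\parallel$ is the component along $e\otimes e$. By antisymmetry $g_\parallel$ vanishes at $r=0$, so $g_\perp$ has boundary value $g_0$. Equation (16) gives, with $\epsilon_k\to0$,

$$
\begin{aligned}
\mathcal Q[g]\ge{}&(1-\epsilon_k)\,\mathcal E_{\rm free}[g_\parallel]-\epsilon_k\|g_\parallel\|^2-\nu\|g_\parallel/r\|^2\\
&+(1-\epsilon_k)\,\mathcal E_{\rm free}[g_\perp]+(\Delta-\nu-\epsilon_k)\|g_\perp\|^2 .
\end{aligned}
$$

The function $g_\parallel$ is supported in $r\le L$, and $\nu<1/64$. By the second inequality in (6), the first line is nonnegative for large $k$. By the first inequality in (6), the second line is at least

$$
\sqrt{(1-\epsilon_k)(\Delta-\nu-\epsilon_k)}\int|g_0|^2d^3R .
$$

There is thus no binding when $1/a_s$ is below this square root. Letting $k\to\infty$ and then $\nu\to0$ proves the Proposition. ∎

**Step 5. Choice of the field.** We first find a quadratic expression $Y$ in the generators whose largest eigenvalue is simple. The splitting of eigenspaces by such expressions also appears in Ref. [17].

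Suppose the representation is complex. The convex hull of its weights is then not symmetric about the origin. Otherwise the negative of the highest weight would be a vertex, and the representation would be self-dual. So there is an open set of Cartan generators $J$ whose largest eigenvalue exceeds the modulus of the smallest. For generic such $J$, the largest eigenvalue belongs to a single vertex, which has multiplicity one. Take $Y=J^2$.

Suppose the representation is real. We use Kostant's principal su(2) subalgebra $J_1,J_2,J_3$, in which $J_3$ takes the value one on every simple root [18]. The largest eigenvalue $j$ of $J_3$ is attained only on the highest weight, so the largest spin $j$ occurs once. That multiplet is invariant under $T$, and $T^2=+1$ forces $j$ to be an integer. Take $Y=J_1^2+J_2^2$. Its largest eigenvalue $j(j+1)$ is attained only on $|j,0\rangle$.

In both cases, write $Y=\sum b_{ab}t_at_b$ in terms of orthonormal generators $t_1,t_2,\dots$, with $b$ real and symmetric. Rescale $Y$ so that $b<1$, and put

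$$
X_a=\sum_b\left(\sqrt{1-b}\right)_{ab}t_b,\qquad M(t)=2\sum_aX_a\cos(at).
$$

Then $S=\sum_aX_a^2=\sum_at_a^2-Y$. The Casimir $\sum_at_a^2$ is a multiple of the identity, so the lowest eigenvalue of $S$ is simple. It is positive because $b<1$. The Proposition gives the first part of Theorem 2.

For SU($N$), take the uniform field $A=(X,0,kJ)$. Here $J$ is diagonal and traceless, with consecutive entries differing by one. The matrix $X$ is real, symmetric and tridiagonal, with zero diagonal and off-diagonal entries $1,2,2,\dots,2$. No proper nonzero subspace is invariant under both $J$ and $X$.

The gauge transformation $\psi=e^{ikx_3J}\psi'$ brings this field to the form in the Proposition, with $M(t)=e^{-itJ}Xe^{itJ}$. For $N\ge3$,

$$
S=\operatorname{diag}\left(\tfrac12,\tfrac52,4,\dots,4,2\right),
$$

where the entries equal to $4$ are absent for $N=3$. Hence $E_0\to1/2$ and $\liminf1/a_{sc}\ge\sqrt{3/2}$. This completes the proof of Theorem 2. ∎

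## IV. Qualitative Discussion

The energy $E_0$ measures how far the field prevents one particle from finding a covariantly constant state. Two distant fermions pay $2E_0$. A tight singlet is neutral and avoids this cost, but it pays for the flux that its constituents enclose.

For a pair of size $1/\kappa$, these two effects shift $1/a_s$ by amounts of order $E_0/\kappa$ and $B^2/\kappa^3$. Their balance selects the size $\sqrt{E_0}/B$ and a gain of order $E_0^{3/2}/B$. A pair near threshold is much larger than this. Inequality (11) shows that it still keeps the whole gain.

The argument needs a partner of the lowest state that has the same energy and density and is orthogonal to it at every point. Quaternionic representations always provide one. In other representations the field can favour a single internal state. The Pauli principle then forces one member of an $s$-wave pair into an excited internal state, at a cost $\Delta$. Binding requires roughly $1/a_s^2>\Delta$, in line with the Proposition.

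Theorem 1 concerns the lowest pair energy over all states of motion. It is therefore consistent with the loss of binding at large pair momentum [3]. It does not cover Hamiltonians with additional Zeeman or Raman terms, such as those of Ref. [8].

## V. Experimental Directions and Outlook

For spin-½ atoms described by (1), a resonant dimer does not require a uniform or symmetric field. It exists in any field with $E_0>0$, and its binding energy lies between $\frac{512}{729}E_0^3/B^2$ and $2E_0$. Both limits involve only one-particle quantities. They could be compared with radio-frequency spectra of dimers in spatially modulated spin-orbit couplings.

Alkaline-earth fermions have the SU($N$)-symmetric interaction assumed here [19]. With $N\ge3$ components, Theorem 2 shows that a uniform gauge field can suppress the dimer over a range of positive scattering lengths.

Two questions remain open. For spin ½, the best constant in the first bound of (5) lies between $16\sqrt2/27$ and $\sqrt2\,\pi$, and we have not determined it. We have also not characterized the nonuniform fields that bind a pair at arbitrarily weak attraction.
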